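\documentclass[12pt,english]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the K\"onig--Legrand bound for specialization sets of Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f: X \rightarrow \Pp^1_\Qq$ be a regular Galois cover of group $G$ with sufficiently many branch points. Under the abc-conjecture, K\"onig and Legrand bounded the number of $G$-extensions of $\Qq$ of discriminant at most $x$ which are specializations of $f$. Together with Malle's conjectural lower bound, this shows that these extensions have density zero. We give a short proof of their theorem from textbook facts. It needs neither Beckmann's theorem on inertia in specializations nor the Elkies--Langevin--Granville theorem on values of binary forms. It applies whenever $X$ has genus $g \geq 2$ and gives the bound $x^{1/(g-1)+\epsilon}$. This exponent is never larger than that of K\"onig and Legrand, and it is the one found by Granville for $G=\Zz/2\Zz$.
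\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a non-trivial finite group. A {\it $G$-extension} is a Galois extension with group $G$, and a $G$-extension $E/\Qq(T)$ is {\it regular} if $E \cap \overline{\Qq}=\Qq$. At each $t_0 \in \Pp^1(\Qq)$ other than a branch point, a regular $G$-extension has a {\it specialization} $E_{t_0}/\Qq$. By Hilbert's irreducibility theorem, the set $\Sp(E)$ of these specializations contains infinitely many $G$-extensions of $\Qq$.

\subsection{The density question}

Write $\mathcal{S}(G,x)$ for the finite set of $G$-extensions $F/\Qq$ whose discriminant satisfies $|d_F| \leq x$. K\"onig and Legrand \cite[Question 1.1]{KL19} ask whether, with few exceptions, $\Sp(E)$ has {\it density zero}, in the sense that $|\Sp(E) \cap \mathcal{S}(G,x)| = o(|\mathcal{S}(G,x)|)$ as $x \to \infty$. Their main result is a positive answer for extensions with many branch points. It depends on two conjectures, the second of which comes from \cite{Mal02}.

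\medskip

\noindent
{\bf The abc-conjecture.}\footnote{Proofs have recently been announced; see the introduction of \cite{KS26}. We have not examined them, and we keep the statement as a hypothesis, as in \cite{KL19}.} {\it Let $\epsilon>0$. Coprime positive integers with $a+b=c$ satisfy $c \ll_\epsilon \rad(abc)^{1+\epsilon}$, where $\rad(n)=\prod_{\ell \mid n,\ \ell \text{ prime}} \ell$.}

\medskip

\noindent
{\bf The Malle conjecture (lower bound).} {\it With $p$ the least prime factor of $|G|$, one has
\begin{equation} \label{eq:malle}
|\mathcal{S}(G,x)| \gg x^{\alpha(G)} \ \text{ for large } x, \quad \text{where } \alpha(G)=\frac{p}{(p-1)|G|}.
\end{equation}}

\subsection{Conditional results}

The purpose of this note is to give a simpler proof of that result, in the following sharper form.

\begin{theorem} \label{thm:intro_1}
Assume the abc-conjecture. If $E/\Qq(T)$ is a regular $G$-extension of genus $g \geq 2$ and $\epsilon>0$, then, for all large $x$,
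$$|\Sp(E) \cap \mathcal{S}(G,x)| \leq x^{1/(g-1)+\epsilon}.$$
\end{theorem}

\noindent
The precise version is Theorem \ref{thm:main}. It contains \cite[Theorems 1.2 and 3.1]{KL19}, as we check in Corollary \ref{coro:KL}. Comparing the exponent with $\alpha(G)$ gives \cite[Theorem 1.3]{KL19}:

\begin{theorem} \label{thm:intro_2}
Assume the abc-conjecture and \eqref{eq:malle}. Then $\Sp(E)$ has density zero for every regular $G$-extension $E/\Qq(T)$ with at least $7$ branch points.
\end{theorem}

\noindent
Corollary \ref{coro:density} proves this under a weaker condition on the ramification. The other results of \cite{KL19}, such as the unconditional and the local-global ones, are not treated here.

\subsection{Comparison with the previous proof}

As in \cite{Gra07} and \cite{KL19}, we bound the height of $t_0=u/v$ in terms of the discriminant of $E_{t_0}$, and then count points of bounded height. In \cite[\S3.4]{KL19}, the height bound takes three steps. Beckmann's theorem \cite[Proposition 4.2]{Bec91} determines the inertia groups of $E_{t_0}/\Qq$ at the primes dividing $P(u,v)$, where $P$ is the binary form vanishing at the branch points. A theorem of Elkies, Langevin, and Granville \cite[Theorem 5]{Gra98}, derived from the abc-conjecture and Belyi's lemma, bounds $\rad(P(u,v))$ from below. Finally, the primes dividing $P(u,v)$ are sorted by multiplicity. Those of high multiplicity may be unramified, so they are discarded, and a second use of the same theorem controls the loss.

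We never decide whether a given prime $\ell$ ramifies. If $k$ is its ramification index in $E_{t_0}/\Qq$, we write
$$1=\Big(1-\frac{1}{k}\Big)+\frac{1}{k}.$$
The first term is bounded by the exponent of $\ell$ in the root discriminant. The second is bounded by specializing a single identity $\pi(T)=wy^{e}$ in $E$, with $w$ a unit (Lemma \ref{lem:local}). This removes both Beckmann's theorem and the sorting of primes. Moreover, the resulting inequality holds for every binary form (Lemma \ref{lem:rad}). It can thus be applied directly to the product $abc$ coming from a Belyi map, so that the theorem on binary forms is not needed either. We include the short proof of Belyi's lemma. What remains quoted is Dedekind's bound for the different, the behaviour of heights under a rational function, and the Riemann--Hurwitz formula.

\subsection{Related work}

Combining the abc-conjecture with a Belyi map is the idea of Elkies \cite{Elk91}, and \S\ref{sssec:abc} follows his argument. For $G=\Zz/2\Zz$, Theorem \ref{thm:main} is due to Granville \cite[Theorem 1 and Corollary 1]{Gra07}. Lemma \ref{lem:local} is a small part of what Beckmann's theorem says, and we prove it by the classical kind of argument used for the Chevalley--Weil theorem. Comparisons of radicals and discriminants along ramified covers, in the spirit of Lemma \ref{lem:rad}, occur in \cite{Voj98} and \cite[\S1]{Moc10}.

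The height bound in Theorem \ref{thm:main}(a) is Vojta's conjectural inequality for the points of $X$ lying over $\Pp^1(\Qq)$, so its shape is not new. Van Frankenhuysen \cite{vF02} derived Vojta's inequality from the abc-conjecture for number fields, whereas only the conjecture over $\Qq$ is available here. Closest to our setting, Nasserden and Xiao \cite{NX21} derived from the conjecture over $\Qq$ an analogous inequality for stacky curves with coarse space $\Pp^1$.

More recently, Khawaja and Siksek \cite[Theorem 6]{KS26} counted specializations of covers which need not be Galois, by applying Granville's theorem to the double cover defined by the discriminant. For $G=\Zz/2\Zz$ and $g \geq 2$, Barcau and \c{T}urca\c{s} \cite[Corollary 1.3]{BT26} proved density zero unconditionally, with a logarithmic saving.

\section{Basics} \label{sec:basics}

We fix notation in \S\ref{ssec:notation} and \S\ref{ssec:covers}, and prove Belyi's lemma in \S\ref{ssec:belyi}.

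\subsection{General notation} \label{ssec:notation}

The letter $\ell$ denotes a prime number, and a {\it form} is a non-constant homogeneous polynomial in $\Zz[U,V]$. A point $t_0 \in \Pp^1(\Qq)$ is always written $t_0=[u:v]$ with $u$ and $v$ coprime integers. Its {\it height} is $H(t_0)=\max\{|u|,|v|\}$. Implied constants may depend on $\epsilon$ and on the covers, forms, and rational functions that have been fixed, but never on $t_0$ or $x$.

If $\psi \in \Qq(T)$ has degree $N \geq 1$, then \cite[Theorem VIII.5.6]{Sil09}
\begin{equation} \label{eq:height}
H(\psi(t_0)) \gg H(t_0)^N.
\end{equation}

The {\it root discriminant} of a number field $F$ is $\rd(F)=|d_F|^{1/[F:\Qq]}$. Suppose $F/\Qq$ is Galois and $\ell$ has ramification index $k$ in $F$. By Dedekind's theorem \cite[Chapter III, Proposition 13]{Ser79}, each prime above $\ell$ divides the different at least $k-1$ times. Taking norms gives
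\begin{equation} \label{eq:dedekind}
1-\frac{1}{k} \leq \frac{\ord_\ell(d_F)}{[F:\Qq]}.
\end{equation}

Let $a \neq c$ be non-zero integers. One of $|a|$, $|c|$, $|c-a|$ is the sum of the other two. After removing their common factor, we see that the abc-conjecture implies, for $0<\epsilon<1$,
\begin{equation} \label{eq:abc}
H(a/c)^{1-\epsilon} \ll_\epsilon \rad(ac(c-a)).
\end{equation}

\subsection{Finite Galois covers of the projective line} \label{ssec:covers}

From now on, $E/\Qq(T)$ is a regular $G$-extension, $f:X \rightarrow \Pp^1$ is the corresponding cover of smooth projective $\Qq$-curves, and $g$ is the genus of $X$. For $t \in \Pp^1(\overline{\Qq})$, let $e(t)$ be the ramification index of $f$ above $t$, so that $e(t)=1$ unless $t$ is a branch point. The Riemann--Hurwitz formula reads
\begin{equation} \label{eq:RH}
\sum_{t} \Big(1-\frac{1}{e(t)}\Big)=2+\frac{2g-2}{|G|}.
\end{equation}
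The zeros of an irreducible form $P$ are conjugate over $\Qq$. They therefore share one ramification index, which we call $e(P)$.

In what follows, $t_0 \in \Pp^1(\Qq)$ is never a branch point of $f$. The field $E_{t_0}$ is the residue field of any place of $E$ above $t_0$, and it is Galois over $\Qq$. Set
$$n_f(x)=|\{t_0 \, : \, E_{t_0}/\Qq \in \mathcal{S}(G,x)\}|.$$

The precise statements in \cite{KL19} count homomorphisms rather than fields. Each $t_0$ determines, up to conjugation in $G$, a {\it specialization morphism} ${\rm Gal}(\overline{\Qq}/\Qq) \rightarrow G$ whose kernel has fixed field $E_{t_0}$. Let $\Sp(f)$ be the set of these morphisms, and let $\overline{\mathcal{S}}(G,x)$ be the set of continuous epimorphisms ${\rm Gal}(\overline{\Qq}/\Qq) \rightarrow G$ which cut out a field in $\mathcal{S}(G,x)$, both taken up to conjugation. Clearly $|\overline{\mathcal{S}}(G,x)| \geq |\mathcal{S}(G,x)|$, and
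\begin{equation} \label{eq:nf}
|\Sp(E) \cap \mathcal{S}(G,x)| \leq |\Sp(f) \cap \overline{\mathcal{S}}(G,x)| \leq n_f(x).
\end{equation}

\subsection{Belyi maps} \label{ssec:belyi}

The next lemma and its proof are Belyi's \cite{Bel79, Bel02}.

\begin{lemma} \label{lem:belyi}
For every finite set $\Sigma \subset \Pp^1(\overline{\Qq})$ stable under ${\rm Gal}(\overline{\Qq}/\Qq)$, there is a non-constant $\psi \in \Qq(T)$ such that $\{0,1,\infty\}$ contains both $\psi(\Sigma)$ and the branch points of $\psi$.
\end{lemma}

\begin{proof}
We use induction on the number $j$ of points of $\Sigma$ outside $\Pp^1(\Qq)$. If $j=0$, enlarge $\Sigma$ to a set $\{a_1, \dots, a_s, \infty\} \subset \Pp^1(\Qq)$ with $s \geq 2$. For a suitable integer $M \geq 1$, the coefficients $n_i$ in
$$\frac{M}{\prod_i (T-a_i)}=\sum_i \frac{n_i}{T-a_i}$$
are integers. They are non-zero and their sum is $0$. Hence $\psi=\prod_i (T-a_i)^{n_i}$ sends each $a_i$ to $0$ or $\infty$, and sends $\infty$ to $1$. The displayed function is $\psi'/\psi$, so $\psi$ ramifies only at points of $\Sigma$.

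If $j>0$, let $h \in \Qq[T]$ have degree $j$ and vanish at these $j$ points. Let $\Sigma_1$ consist of $h(\Sigma)$ and the branch points of $h$. Since $h(\Sigma) \subset \Pp^1(\Qq)$ and $\deg h'=j-1$, at most $j-1$ points of $\Sigma_1$ lie outside $\Pp^1(\Qq)$. By induction some $\psi_1$ works for $\Sigma_1$, and then $\psi_1 \circ h$ works for $\Sigma$.
\end{proof}

\section{Conditional results} \label{sec:conditional}

We state the main theorem in \S\ref{ssec:bound}, draw the density consequences in \S\ref{ssec:density}, and give the proof in \S\ref{ssec:proof}.

\subsection{A conditional upper bound} \label{ssec:bound}

By \eqref{eq:nf}, the following result implies Theorem \ref{thm:intro_1}.

\begin{theorem} \label{thm:main}
Assume the abc-conjecture and let $\epsilon>0$.

\noindent
{\rm (a)} One has $\rd(E_{t_0}) \gg H(t_0)^{(2g-2)/|G|-\epsilon}$ for all $t_0$.

\noindent
{\rm (b)} If $g \geq 2$, then $n_f(x) \leq x^{1/(g-1)+\epsilon}$ for all large $x$.
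\end{theorem}

We recover \cite[Theorem 3.1]{KL19} as follows.

\begin{corollary} \label{coro:KL}
Let $S$ be a set of $r \geq 1$ branch points of $f$. Let $e_0=\min_{t \in S} e(t)$, and let $q_0$ be the least prime factor of $\prod_{t \in S} e(t)$. Suppose $r>2+2/(q_0-1)$, which is automatic if $r \geq 5$, and set
$$e_S=\frac{2}{|G|} \Big(1-\frac{1}{e_0}\Big)^{-1} \Big(r-2-\frac{2}{q_0-1}\Big)^{-1}.$$
Then $g \geq 2$ and $1/(g-1) \leq e_S$. Consequently, under the abc-conjecture, one has $|\Sp(f) \cap \overline{\mathcal{S}}(G,x)| \leq x^{e_S+\epsilon}$ for each $\epsilon>0$ and all large $x$.
\end{corollary}

\begin{proof}
From \eqref{eq:RH} and $q_0 \leq e_0$, we get
$$\frac{2g-2}{|G|} \geq r\Big(1-\frac{1}{e_0}\Big)-2=\Big(1-\frac{1}{e_0}\Big)\Big(r-2-\frac{2}{e_0-1}\Big) \geq \frac{2}{|G| \, e_S}>0.$$
Now apply Theorem \ref{thm:main}(b) and \eqref{eq:nf}.
\end{proof}

The same computation shows that $1/(g-1)<e_S$, unless $S$ contains every branch point and the ramification indices all equal one prime number.

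\subsection{Density zero} \label{ssec:density}

The next statement contains Theorem \ref{thm:intro_2}.

\begin{corollary} \label{coro:density}
Assume the abc-conjecture and \eqref{eq:malle}. Suppose that
\begin{equation} \label{eq:cond}
\sum_t \Big(1-\frac{1}{e(t)}\Big)>4-\frac{2}{p},
\end{equation}
as is the case if $f$ has at least $7$ branch points. Then $0<1/(g-1)<\alpha(G)$ and, for each $\epsilon>0$,
$$\frac{n_f(x)}{|\mathcal{S}(G,x)|}=O\big(x^{1/(g-1)-\alpha(G)+\epsilon}\big), \quad x \to \infty.$$
Hence $\Sp(E)$ has density zero, and so does $\Sp(f)$ with respect to the sets $\overline{\mathcal{S}}(G,x)$.
\end{corollary}

\begin{proof}
With at least $7$ branch points, the sum in \eqref{eq:cond} is at least $7-7/p$, which exceeds $4-2/p$. By \eqref{eq:RH}, condition \eqref{eq:cond} says that $g-1>1/\alpha(G)$. The rest follows from Theorem \ref{thm:main}(b), \eqref{eq:malle}, and \eqref{eq:nf}.
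\end{proof}

\begin{remark}
(a) The ramification hypothesis of \cite[Corollary 3.3]{KL19} amounts to $e_S<\alpha(G)$ for a set $S$ as in Corollary \ref{coro:KL}. Since $1/(g-1) \leq e_S$, that result follows from Corollary \ref{coro:density}, together with its rate of decay. Condition \eqref{eq:cond} is strictly weaker. For instance, if $G=\Zz/6\Zz$ and the ramification indices are $2,2,2,2,3,3$, then $1/(g-1)=1/4$, while the least value of $e_S$ is $1/3=\alpha(G)$.

\smallskip

\noindent
(b) The variant without \eqref{eq:malle}, namely \cite[Theorem 3.7]{KL19}, follows as it does there. D\`ebes \cite[Theorem 1.1]{Deb17} proved that, if $\Qq(T)$ has a regular $G$-extension, then $|\mathcal{S}(G,x)| \gg x^{\beta(G)}$ for some $\beta(G)>0$ and all large $x$. If $f$ has $r$ branch points, then $g-1 \geq |G|(r-4)/4$ by \eqref{eq:RH}. So the abc-conjecture alone gives density zero once $r>4+4/(|G|\beta(G))$.
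\end{remark}

\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:proof}

The abc-conjecture is used only once, in \S\ref{sssec:abc}.

\subsubsection{Bounding radicals by discriminants}

Let $k_\ell(t_0)$ denote the ramification index of $\ell$ in $E_{t_0}/\Qq$.

\begin{lemma} \label{lem:local}
Let $P$ be an irreducible form. For every $\ell$ outside a finite set depending only on $f$ and $P$, and every $t_0=[u:v]$ such that $P(u,v)$ is a non-zero multiple of $\ell$, one has
$$\frac{1}{k_\ell(t_0)} \leq \frac{\ord_\ell(P(u,v))}{e(P)}.$$
\end{lemma}

\begin{proof}
Replacing $T$ by $1/T$ if $P=\pm V$, we may assume $P(1,0) \neq 0$. Set $\pi=P(T,1)$. The integral closure in $E$ of the local ring $\Qq[T]_{(\pi)}$ is a Dedekind domain with finitely many maximal ideals, so it is principal. Each of these ideals divides $\pi$ exactly $e(P)$ times. If $y$ generates their product, then
\begin{equation} \label{eq:identity}
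\pi=w \, y^{e(P)},
\end{equation}
where $w$ and $w^{-1}$ satisfy monic equations over $\Qq[T]_{(\pi)}$. The coefficients of these two equations lie in $\Zz[T,1/R]$ for some $R \in \Zz[T]$ prime to $\pi$. By B\'ezout's identity, the ideal $(\pi,R)$ of $\Zz[T]$ contains an integer $m \neq 0$. We exclude the prime factors of $m \cdot P(1,0)$.

Let $\ell$ and $t_0$ be as in the statement. As $P(u,v) \equiv P(1,0) u^{\deg P} \pmod v$, the prime $\ell$ does not divide $v$. Thus $t_0 \in \Zz_{(\ell)}$ and $\ord_\ell(\pi(t_0))=\ord_\ell(P(u,v))>0$. Since $\ell \nmid m$, it follows that $R(t_0)$ is a unit of $\Zz_{(\ell)}$. So evaluation at $t_0$ maps $\Zz[T,1/R]$ into $\Zz_{(\ell)}$.

The functions $w$, $w^{-1}$, and $y$ are integral over $\Zz[T,1/R]$. They are therefore regular at a place of $E$ above $t_0$, and their values $\overline{w}, \overline{w}^{-1}, \overline{y} \in E_{t_0}$ there are integral over $\Zz_{(\ell)}$. Let $\lambda$ be a prime of $E_{t_0}$ above $\ell$. Then $\ord_\lambda(\overline{w})=0$, and \eqref{eq:identity} gives
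$$k_\ell(t_0) \cdot \ord_\ell(P(u,v))=\ord_\lambda(\pi(t_0))=e(P) \cdot \ord_\lambda(\overline{y}).$$
The left-hand side is thus a positive multiple of $e(P)$, so it is at least $e(P)$.
\end{proof}

\begin{lemma} \label{lem:rad}
Let $Q$ be any form and $Z \subset \Pp^1(\overline{\Qq})$ its set of zeros. For $t_0=[u:v] \notin Z$, one has
$$\rad(Q(u,v)) \ll \rd(E_{t_0}) \cdot H(t_0)^{\sum_{t \in Z} 1/e(t)}.$$
\end{lemma}

\begin{proof}
Let $P_1, \dots, P_s$ be the irreducible forms dividing $Q$, each listed once up to sign. Apart from finitely many primes independent of $t_0$, every $\ell$ dividing $Q(u,v)$ divides some $P_i(u,v)$ and, by \eqref{eq:dedekind} and Lemma \ref{lem:local}, satisfies
$$1=\Big(1-\frac{1}{k_\ell(t_0)}\Big)+\frac{1}{k_\ell(t_0)} \leq \frac{\ord_\ell(d_{E_{t_0}})}{[E_{t_0}:\Qq]}+\sum_{i=1}^s \frac{\ord_\ell(P_i(u,v))}{e(P_i)}.$$
Multiply by $\log \ell$ and sum over these $\ell$. The exceptional primes contribute a bounded factor to the radical, so
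$$\rad(Q(u,v)) \ll \rd(E_{t_0}) \cdot \prod_{i=1}^s |P_i(u,v)|^{1/e(P_i)}.$$
Finally, $|P_i(u,v)| \ll H(t_0)^{\deg P_i}$ and $\sum_i \deg(P_i)/e(P_i)=\sum_{t \in Z} 1/e(t)$.
\end{proof}

\subsubsection{Applying the abc-conjecture} \label{sssec:abc}

Apply Lemma \ref{lem:belyi} to the set of branch points of $f$. Write the resulting map as $\psi=[A:C]$, where $A$ and $C$ are forms of degree $N=\deg \psi$ with no common zero, and set $Q=AC(C-A)$. The set of zeros of $Q$ is $Z=\psi^{-1}(\{0,1,\infty\})$. All ramification points of $\psi$ lie in $Z$, so the Riemann--Hurwitz formula for $\psi$ gives $3N-|Z|=2N-2$, that is, $|Z|=N+2$. All branch points of $f$ lie in $Z$ too, so \eqref{eq:RH} gives
$$\sum_{t \in Z} \frac{1}{e(t)}=N+2-\sum_{t \in Z}\Big(1-\frac{1}{e(t)}\Big)=N-\frac{2g-2}{|G|}.$$
We may assume $\epsilon<1$. For $t_0 \notin Z$, apply in turn \eqref{eq:height}, then \eqref{eq:abc} with $a=A(u,v)$ and $c=C(u,v)$, and then Lemma \ref{lem:rad}:
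$$H(t_0)^{N-\epsilon} \ll H(\psi(t_0))^{1-\epsilon/N} \ll \rad(Q(u,v)) \ll \rd(E_{t_0}) \cdot H(t_0)^{N-(2g-2)/|G|}.$$
This proves (a), since the finitely many $t_0 \in Z$ affect only the implied constant.

\subsubsection{Conclusion}

Suppose $g \geq 2$, and choose $0<\eta<2g-2$ so small that $2/(2g-2-\eta)<1/(g-1)+\epsilon$. If $E_{t_0}/\Qq \in \mathcal{S}(G,x)$, then (a), applied with $\eta/|G|$ in place of $\epsilon$, yields
$$H(t_0)^{2g-2-\eta} \ll \rd(E_{t_0})^{|G|}=|d_{E_{t_0}}| \leq x.$$
There are $O(B^2)$ points of height at most $B$ in $\Pp^1(\Qq)$. Hence $n_f(x) \ll x^{2/(2g-2-\eta)}$, and (b) follows. \qed

\end{document}
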